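# Non-minimizing connecting orbits at resonant mountain pass levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the system $q''=\nabla V(q)$ for a multi-well potential $V$ on $\mathbb R^k$. Oliver-Bonafoux proved that a gap in the set of minimizing heteroclinics produces a non-minimizing connecting orbit. His theorem needs an implicit hypothesis when the mountain pass value is an odd multiple of the minimal energy. We dispense with it for every $C^3$ double-well potential whose Hessians at the wells have condition number less than $4$, and more generally under a decay condition on the minimizers. For analytic double-well potentials with isotropic wells, non-uniqueness of the minimizer already suffices. We also disprove two natural stronger statements: the new orbit cannot always be taken heteroclinic, and with three wells it need not exist.

## 1 Introduction

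We study solutions $q:\mathbb R\to\mathbb R^k$ of
$$q''=\nabla V(q) \tag{1.1}$$
that converge to zeros of $V$ as $t\to\pm\infty$. Such a *connecting orbit* is *homoclinic* if its two limits agree and *heteroclinic* otherwise. As in [14], our standing assumptions are the following.

**(H1)** $V\in C^2(\mathbb R^k)$ is nonnegative. Its zero set $\Sigma$, the set of *wells*, is finite and has at least two points.

**(H2)** There are $\alpha_0,\beta_0>0$ such that $\langle\nabla V(u),u\rangle\ge\alpha_0|u|^2$ and $V(u)\ge\beta_0$ for large $|u|$.

**(H3)** The Hessian of $V$ is positive definite at each well.

Equation (1.1) is the Euler–Lagrange equation of
$$E(q)=\int_{\mathbb R}\Big(\tfrac12|q'|^2+V(q)\Big)dt .$$
Let $X(\sigma,\sigma')$ be the set of finite energy curves going from the well $\sigma$ to the well $\sigma'$. It is an affine space over $H^1(\mathbb R,\mathbb R^k)$, whose norm we denote by $\|\cdot\|$. Let $m_{\sigma\sigma'}$ be the infimum of $E$ on it. Fix two distinct wells $\sigma^\pm$ and put
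$$m=m_{\sigma^-\sigma^+},\qquad m^\star=\min_{\sigma\in\Sigma\setminus\{\sigma^\pm\}}(m_{\sigma^-\sigma}+m_{\sigma\sigma^+}),\qquad \mathcal F=\{q\in X(\sigma^-,\sigma^+):E(q)=m\},$$
with $m^\star=\infty$ if there are only two wells. It is classical that $\mathcal F$ is nonempty, and that minimizing sequences are compact up to translations, when

**(H4)** $m<m^\star$.

### 1.1 Aim of the paper and main results

The search for further orbits starts from the gap condition of Alessio [2], which extends one of Alama, Bronsard and Gui [1].

**(H5)** $\mathcal F$ is the union of two nonempty sets $\mathcal F_0,\mathcal F_1$ at positive $H^1$ distance.

Let $c$ be the infimum of $\max E$ over all paths in $X(\sigma^-,\sigma^+)$ from $\mathcal F_0$ to $\mathcal F_1$. Under (H1)–(H5) one has $c>m$ [14, Proposition 2.2]. Oliver-Bonafoux [14] adds two hypotheses.

**(H6)** $c<m^\star$.

**(H7)** There is a closed set $Z\subset\mathbb R^k$, at positive distance from the traces of the minimizers, such that every path from $\mathcal F_0$ to $\mathcal F_1$ with $\max E$ close enough to $c$ contains a curve of energy at least $c$ that meets $Z$.

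His main theorem then gives a nonconstant homoclinic or a non-minimizing heteroclinic, of energy at most $c$. He also shows that (H7) holds when $c\notin\{3m,5m,\dots\}$. This is the autonomous form of a condition used by Bisgard [6] for time-periodic potentials.

We call the excluded values *resonant*. At such a level a Palais–Smale sequence may split into minimizers and so produce nothing new. Since $c$ can rarely be computed, neither condition is easy to check, and [14, Section 3] leaves open whether they are needed. The same mountain pass has recently been used on cylinders [5], but we know of no later progress on this question.

#### 1.1.1 Existence

Let $\lambda^\pm$ be the square root of the smallest eigenvalue of $D^2V(\sigma^\pm)$. We use the following conditions.

**(D)** $V$ is $C^3$ near $\sigma^\pm$, and each $q\in\mathcal F$ satisfies $e^{2\lambda^\pm|t|}\,|q(t)-\sigma^\pm|\to\infty$ as $t\to\pm\infty$.

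**(W)** $c+m<2m_{\sigma^-\sigma}$ for every $\sigma\in\Sigma\setminus\{\sigma^\pm\}$.

Condition (W) is void for double-well potentials. In general it implies (H6), by the triangle inequality.

**Theorem 1.** *Assume (H1)–(H3), (H5), (D) and (W). Then, whether or not $c$ is resonant, there is a nonconstant connecting orbit $u$ of one of the following types:*

1. *$u\in X(\sigma^-,\sigma^+)$ and $m<E(u)\le c$;*
2. *$u$ is homoclinic to $\sigma^+$ and $E(u)\le c-m$;*
3. *$u$ is homoclinic to $\sigma^-$ and $E(u)<c+m$.*

The minimizers may be degenerate and may form continua. The decay rate of a connecting orbit is the square root of an eigenvalue of the Hessian (Lemma 2.2), so we obtain a criterion that can be read off at the wells.

**Corollary 1.1.** *Let $V\in C^3(\mathbb R^k)$ be a double-well potential satisfying (H1)–(H3). Suppose that at each well the largest eigenvalue of the Hessian is less than four times the smallest. Then the gap condition (H5) alone yields a non-minimizing connecting orbit.*

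For analytic potentials the gap condition can be removed as well.

**Theorem 2.** *Let $V$ be a real analytic double-well potential satisfying (H1)–(H3). Suppose that*
$$\liminf_{t\to\pm\infty}e^{\lambda^\pm|t|}|q(t)-\sigma^\pm|>0\quad\text{for all }q\in\mathcal F,$$
*as is automatic when $D^2V(\sigma^\pm)$ are multiples of the identity. Then either the minimizing heteroclinic is unique up to translations, or there is a non-minimizing connecting orbit.*

#### 1.1.2 Counterexamples

One might expect two minimizing heteroclinics to force a third heteroclinic. They do not.

**Theorem 3.** *For each of the following properties there is a double-well potential $V\in C^\infty(\mathbb R^2)$ that has it, satisfies (H1)–(H6), and has Hessians at the wells that are multiples of the identity.*

1. *Up to translations, exactly two nonconstant connecting orbits start at $\sigma^-$, and both are minimizing heteroclinics.*
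2. *The wells are $(\pm1,0)$, the potential is invariant under $\mathfrak s(u_1,u_2)=(-u_1,u_2)$, and every heteroclinic with $q(-t)=\mathfrak s(q(t))$ is minimizing.*

Some restriction on the remaining wells is also necessary.

**Theorem 4.** *For every $\varepsilon>0$ there is $V\in C^\infty(\mathbb R^2)$ with three wells $\sigma^-,\sigma^+,\sigma$, satisfying (H1)–(H5) and (D), such that every connecting orbit minimizes $E$ among curves with the same limits. Moreover,*
$$c=m^\star\qquad\text{and}\qquad c+m<(2+\varepsilon)\,m_{\sigma^-\sigma}.$$

Section 2 contains the proofs. Section 3 discusses the assumptions and what remains open.

## 2 Proofs of the results

### 2.1 Outline and relation to earlier work

Suppose that Theorem 1 fails. Then all relevant Palais–Smale sequences split into chains of minimizers. Count, modulo $2$, the members of a chain that come from $\mathcal F_1$. We show that this parity extends to a locally constant function on a sublevel set above $c$, which is impossible.

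The extension is built one multiple of $m$ at a time, alternating between $X(\sigma^-,\sigma^+)$ and $X(\sigma^-,\sigma^-)$. The difficulty is that a curve near a chain, with slightly lower energy, might descend to a chain of the wrong parity. To exclude this we append the reverse of the last minimizer and cancel the resulting pair. Critical levels in each space are $2m$ apart, so the operation takes place where the parity is already defined.

Appending a minimizer to pass between paths and loops is a familiar device for geodesics; see Nabutovsky and Rotman [13]. Our induction resembles James's construction [10] and its zigzag version [16]. The role of asymptotic directions in the interaction of two orbits is known from Bolotin and Rabinowitz [7] and Berti and Bolle [4].

The counterexamples use the Jacobi metric, as in [3, 18]. For Theorem 4 we borrow from optics the idea, due to Leonhardt and to Leonhardt and Tyc [11], of attaching along a slit a sphere that returns each ray to its point of entry.

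### 2.2 Preliminary results

Assume (H1)–(H3). Sublevel sets of $E$ are bounded in $L^\infty$, and $|\nabla V|^2\le CV$ on bounded sets. Write $E_I$ for the energy on a line or half-line $I$. Then
$$|E_I(\gamma+v)-E_I(\gamma)|\le C\|v\|_{H^1(I)}\quad\text{if }\|v\|_{H^1(I)}\le1, \tag{2.1}$$
where $C$ depends only on $V$ and on a bound for $E(\gamma)$.

The functional $E$ is $C^1$ on each $X(\sigma,\sigma')$. We recall the description of its Palais–Smale sequences ([15, Proposition 3.10], [14, Proposition 2.1]), written in terms of superpositions.

**Proposition 2.1.** *Let $\gamma_j\in X(\sigma,\sigma')$ satisfy $E(\gamma_j)\to\ell$ and $DE(\gamma_j)\to0$. There are wells $\sigma=s_0,s_1,\dots,s_n=\sigma'$, with $n\ge0$, nonconstant connecting orbits $q_i\in X(s_{i-1},s_i)$, and times $\tau_j^i$ such that, along a subsequence,*
$$\tau_j^{i+1}-\tau_j^i\to\infty,\qquad \Big\|\gamma_j-s_0-\sum_{i=1}^n\big(q_i(\cdot-\tau_j^i)-s_{i-1}\big)\Big\|\to0,\qquad \ell=\sum_{i=1}^nE(q_i).$$

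We call $(q_1,\dots,q_n)$ a *chain*. The next lemma collects two standard consequences of the quantitative deformation lemma [17, Lemma 2.3].

**Lemma 2.1.** *The following hold in each $X(\sigma,\sigma')$.*

1. *If there is no Palais–Smale sequence at any level in $[\ell,\ell')$, the inclusion $\{E<\ell\}\subset\{E<\ell'\}$ is a weak homotopy equivalence.*
2. *Suppose that every Palais–Smale sequence at level $\ell$ has a subsequence in a set $\mathcal N$, and let $\rho>0$. There are $\varepsilon>0$ and a deformation $(\eta_t)_{t\in[0,1]}$ of the identity which does not increase $E$, moves points by at most $\rho$, and has this property: if $E(\gamma)<\ell+\varepsilon$, then $E(\eta_1\gamma)<\ell$ or $\operatorname{dist}(\eta_1\gamma,\mathcal N)\le4\rho$.*

For the second part, one applies the cited lemma to the complement of the $3\rho$-neighbourhood of $\mathcal N$.

**Lemma 2.2.** *Suppose that $0$ is a well and that $V$ is $C^3$ near it. Let $q$ be a nonconstant connecting orbit with $q(+\infty)=0$. There is an eigenvector $v\ne0$ of $D^2V(0)$, with eigenvalue $\lambda^2$ and $\lambda>0$, such that*
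$$e^{\lambda t}\big(q(t),q'(t)\big)\to(v,-\lambda v)\quad\text{as }t\to+\infty. \tag{2.2}$$

*Proof.* The orbit decays exponentially, by hyperbolicity. Hence $q''=(D^2V(0)+P(t))q$ with $P$ integrable at $+\infty$. The limiting first order system is diagonalizable. By Levinson's theorem [9, Theorem 1.3.1], the perturbed system has a basis of solutions $e^{\mu_it}(w_i+o(1))$, where $(\mu_i,w_i)$ are the eigenpairs of the limiting system. Expand $(q,q')$ in this basis and keep the leading terms. ∎

### 2.3 Splitting off the last transition

Assume also (H4), and write $\bar q(t)=q(-t)$. Let $\mathcal K$ be the set of $q\in\mathcal F$ with $E_{(-\infty,0)}(q)=m/2$. It is compact and contains exactly one translate of each minimizer.

For odd $n$ put $\sigma_n=\sigma^+$ and $\mathcal K_n=\mathcal K$. For even $n$ put $\sigma_n=\sigma^-$ and $\mathcal K_n=\{\bar q:q\in\mathcal K\}$. Set
$$X_n=X(\sigma^-,\sigma_n),\qquad X_n^\ell=\{\gamma\in X_n:E(\gamma)<\ell\}.$$
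If $h$ ends at a well $\sigma$ and $\beta$ starts there, define
$$h\,\#_\tau\,\beta=h+\beta(\cdot-\tau)-\sigma .$$
Suppose that $\|h-\sigma\|_{H^1(\tau-1/\delta,\infty)}<\delta$. Applying (2.1) on both sides of $\tau-1/\delta$ gives
$$E(h\,\#_\tau\,\beta)=E(h)+E(\beta)+o(1)\quad\text{as }\delta\to0, \tag{2.3}$$
uniformly for $h$ of bounded energy and $\beta$ in a compact set. In particular, (2.3) holds as $\tau\to\infty$ when $h$ and $\beta$ both range over compact sets.

**Definition 2.1.** Let $n\ge1$. A *$\delta$-splitting* of $\gamma\in X_n$ is a triple $(h,q,\tau)\in X_{n-1}\times\mathcal K_n\times\mathbb R$ such that
$$\gamma=h\,\#_\tau\,q,\qquad E(h)<(n-1)m+\delta,\qquad \|h-\sigma_{n-1}\|_{H^1(\tau-1/\delta,\infty)}<\delta .$$
We denote by $\mathcal N_\delta\subset X_n$ the open set of curves that admit one.

By (2.1), $\mathcal N_\delta$ contains a uniform neighbourhood of $\mathcal N_{\delta/2}$.

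**Lemma 2.3.** *Two $\delta$-splittings of the same curve satisfy $\|h-h'\|+\|q-q'\|+|\tau-\tau'|=o(1)$, uniformly as $\delta\to0$.*

*Proof.* Consider the last time at which $|\gamma-\sigma_n|=\frac12|\sigma^+-\sigma^-|$. By compactness of $\mathcal K_n$, it lies at bounded distance from both $\tau$ and $\tau'$. Thus $|\tau-\tau'|\le C$.

On $(\tau+C-1/\delta,\infty)$, the curves $q(\cdot-\tau)$ and $q'(\cdot-\tau')$ are $2\delta$-close in $H^1$. On the complement, both are $o(1)$-close to $\sigma_{n-1}$. Their difference is $h'-h$, so $\|h-h'\|=o(1)$. The other two estimates follow from the normalization and compactness. ∎

### 2.4 A cancellation lemma

In the next lemma, $nm-E(\gamma)$ may be arbitrarily small. The first part of the deformation therefore has to be carried out with no error term of fixed size.

**Lemma 2.4.** *Assume (H1)–(H4) and (D). Let $n\ge2$ and $q\in\mathcal K_n$. There is $\delta>0$ with the following property. If $\gamma\in X_n^{nm}$ has a $\delta$-splitting $(h,q,\tau)$, then for all large $T$ the curve $\gamma\,\#_T\,\bar q$ can be joined to $h$ within $X_{n-1}^{(n+1)m}$.*

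*Proof.* Place $\sigma_n$ at the origin, and write $E_+=E_{(0,\infty)}$. Let $\lambda$ be the rate in (2.2). By (D), there are $\nu>\lambda/2$ and a closed ball $B$ centred at $0$ on which $V$ is $C^3$ and $D^2V\ge\nu^2$.

Let $\varepsilon>0$ be small; constants $C$ will not depend on it. By (2.2), after replacing $q$ by $q(\cdot+t_0)$ with $t_0$ large, we have $r:=|q(0)|\le\varepsilon$ and
$$|e^{\lambda T}q(T)-q(0)|+|e^{\lambda T}q'(T)+\lambda q(0)|\le\varepsilon r\quad(T\ge0), \tag{2.4}$$
$$|q(s)|\le Cre^{-\lambda s}\quad(s\in\mathbb R). \tag{2.5}$$
Translate $\gamma$ and $h$ so that $\gamma=h\,\#_0\,q$. The number $\delta$ is chosen last. In particular, we may assume that $\gamma([0,\infty))\subset B$ and $|\gamma(0)-q(0)|\le\varepsilon r$.

*Step 1: replacing the tail.* Let $x$ be the unique minimizer of the strictly convex functional $E_+$ among $B$-valued $H^1$ curves with $x(0)=\gamma(0)$. Radial truncation shows that $|x|\le|\gamma(0)|$, so $x$ solves (1.1). Where $x\neq0$ we have $|x|''\ge\nu^2|x|$. The maximum principle and the inequality $V(u)\ge\nu^2|u|^2/2$ give
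$$|x(t)|\le2re^{-\nu t},\qquad E_+(x)\ge\tfrac\nu2|x(0)|^2\ge\tfrac\nu4r^2. \tag{2.6}$$
Let $\tilde\gamma$ equal $\gamma$ for $t\le0$ and $x$ for $t\ge0$. By convexity, the segment from $\gamma$ to $\tilde\gamma$ has energy at most $E(\gamma)$. By (2.3), it suffices to treat $\tilde\gamma\,\#_T\,\bar q$.

*Step 2: bringing the two transitions together.* For $T\ge0$ put
$$\theta=e^{-\lambda T},\qquad e_T=\gamma(0)-e^{\lambda T}q(T),$$
so that $|e_T|\le2\varepsilon r$. For $t\ge0$ define
$$\beta(t)=q(T-t),\qquad z(t)=(1-\theta)x(t)+\theta e_Te^{-\nu t}.$$
Then $\beta(0)+z(0)=\gamma(0)$. Let $G_T$ equal $\gamma$ for $t\le0$ and $\beta+z$ for $t\ge0$. This is a continuous path in $X_{n-1}$, and $\|G_T-\tilde\gamma\,\#_T\,\bar q\|\to0$ as $T\to\infty$. We claim that
$$E(G_T)\le E(\tilde\gamma)+m<(n+1)m\quad\text{for all }T\ge0. \tag{2.7}$$

Since $\beta$ solves (1.1), integration by parts gives
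$$E_+(\beta+z)=E_+(\beta)+E_+(z)+\langle z(0),q'(T)\rangle+\int_0^\infty R\,dt,$$
where
$$R=V(\beta+z)-V(\beta)-\langle\nabla V(\beta),z\rangle-V(z)=\int_0^1(1-s)\big(D^2V(\beta+sz)-D^2V(sz)\big)[z,z]\,ds .$$
We estimate the four terms. First, $E_+(\beta)\le m$. Next, convexity and (2.6) give
$$E_+(z)\le(1-\theta)E_+(x)+C\theta\varepsilon^2r^2\le E_+(x)-\tfrac\nu4\theta r^2+C\theta\varepsilon^2r^2 .$$
By (2.4), $z(0)=(1-\theta)q(0)+O(\varepsilon r)$ and $q'(T)=\theta(-\lambda q(0)+O(\varepsilon r))$. Hence
$$\langle z(0),q'(T)\rangle\le C\varepsilon\theta r^2.$$
Finally, $D^2V$ is Lipschitz on $B$ and bounded on bounded sets, so $|R|\le C|\beta||z|^2$. We have $|z(t)|\le2re^{-\nu t}$, and $|\beta(t)|\le Cr\theta e^{\lambda t}$ by (2.5). Therefore
$$\int_0^\infty|R|\,dt\le C\theta r^3\int_0^\infty e^{(\lambda-2\nu)t}\,dt\le C\varepsilon\theta r^2. \tag{2.8}$$
Altogether,
$$E_+(G_T)\le m+E_+(x)-\theta r^2\big(\tfrac\nu4-C\varepsilon\big).$$
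Fixing $\varepsilon$ small proves (2.7).

*Step 3: removing the pair.* Put $p_s(t)=q(-s-|t|)$ for $s\ge0$, and $p_\infty\equiv\sigma_{n-1}$. This is a compact path in $X(\sigma_{n-1},\sigma_{n-1})$, with $E(p_s)\le E(p_0)<2m$. We have $\|G_0-h\,\#_0\,p_0\|\le C\delta$.

Follow the segment from $G_0$ to $h\,\#_0\,p_0$, and then the path $h\,\#_0\,p_s$, which ends at $h$. By (2.1) and (2.3), the energy along the way is at most $(n-1)m+E(p_0)+o(1)$. This is less than $(n+1)m$ when $\delta$ is small. ∎

### 2.5 The proof of Theorem 1

Suppose that none of the three types of orbit exists. We first check the following statement.

**(∗)** *Every chain in $X_1$ of energy at most $c$, and every chain in $X_0$ of energy less than $c+m$, consists of elements of $\mathcal F$ and their reverses.*

By (H6) and (W), such chains visit only the wells $\sigma^\pm$. A chain of the first kind contains a heteroclinic, so its homoclinics have energy at most $c-m$. A chain of the second kind that visits $\sigma^+$ contains two heteroclinics. Its heteroclinics then have energy less than $c$, and its homoclinics have energy less than $c-m$. A chain of the second kind that avoids $\sigma^+$ consists of orbits of type 3, so it is empty. This proves (∗).

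There is a Palais–Smale sequence at the level $c>m$. Hence $c=Nm$ for some odd $N\ge3$.

Define $\omega(q)=\omega(\bar q)=i\in\mathbb Z_2$ for $q\in\mathcal F_i$. This is invariant under translations, since the translates of $q$ form a connected set. We construct locally constant functions
$$\Phi_n:X_n^{\ell_n}\to\mathbb Z_2\qquad(0\le n\le N),$$
where $\ell_n=(n+2)m$ for $n<N$ and $\ell_N>Nm$. They will satisfy $\Phi_0=0$ and the following two conditions.

**(A$_n$)** If $n\ge2$, then $\Phi_n=\Phi_{n-2}$ on $X_n^{nm}$.

**(B$_n$)** If $1\le n<N$, $h\in X_{n-1}^{(n+1)m}$ and $q\in\mathcal K_n$, then $\Phi_n(h\,\#_\tau\,q)=\Phi_{n-1}(h)+\omega(q)$ for all large $\tau$.

Suppose that $\Phi_0,\dots,\Phi_{n-1}$ have been constructed.

*Step 1: definition near the chains.* If $\gamma\in\mathcal N_\delta$ has the $\delta$-splitting $(h,q,\tau)$, put
$$\Psi(\gamma)=\Phi_{n-1}(h)+\omega(q).$$
For small $\delta$, this does not depend on the splitting, by Lemma 2.3, (2.1) and (H5). It is locally constant, because a small perturbation of $\gamma$ can be absorbed into $h$.

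*Step 2: compatibility.* For $n=1$ the set $X_n^{nm}$ is empty. For $n\ge2$ we claim that, if $\delta$ is small,
$$\Psi=\Phi_{n-2}\quad\text{on }\mathcal N_\delta\cap X_n^{nm}. \tag{2.9}$$
Otherwise there are counterexamples $\gamma_j$ with $\delta_j$-splittings $(h_j,q_j,\tau_j)$ and $\delta_j\to0$. We may assume that $q_j\to q$. Absorbing $(q_j-q)(\cdot-\tau_j)$ into $h_j$, and enlarging $\delta_j$ by $o(1)$, we may even assume that $q_j=q$. For large $j$ and then large $T$, condition (B$_{n-1}$) and Lemma 2.4 give
$$\Phi_{n-2}(\gamma_j)+\omega(q)=\Phi_{n-1}(\gamma_j\,\#_T\,\bar q)=\Phi_{n-1}(h_j).$$
In $\mathbb Z_2$ this says that $\Phi_{n-2}(\gamma_j)=\Psi(\gamma_j)$, a contradiction.

We thus obtain a locally constant function $\Phi$ on the open set $U=X_n^{nm}\cup\mathcal N_\delta$, extending both functions.

*Step 3: crossing the level $nm$.* By (∗) and Proposition 2.1, every Palais–Smale sequence in $X_n$ at the level $nm$ has a subsequence in $\mathcal N_{\delta/2}$. Apply Lemma 2.1(2), with $\rho$ so small that the closed $4\rho$-neighbourhood of $\mathcal N_{\delta/2}$ lies in $\mathcal N_\delta$. We get $\varepsilon\in(0,m)$ and a deformation with $\eta_1(X_n^{nm+\varepsilon})\subset U$. Define
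$$\Phi_n=\Phi\circ\eta_1\quad\text{on }X_n^{nm+\varepsilon}.$$
The deformation preserves the components of $X_n^{nm}$, which gives (A$_n$).

If $n=N$, take $\ell_N=Nm+\varepsilon$. If $n<N$, then by (∗) there is no Palais–Smale sequence in $X_n$ at levels in $(nm,(n+2)m)$. By Lemma 2.1(1), $\Phi_n$ extends uniquely to $X_n^{(n+2)m}$.

*Step 4: proof of (B$_n$).* By Lemma 2.1(1), $h$ can be joined in $X_{n-1}^{(n+1)m}$ to a curve $h'$ with $E(h')<(n-1)m+\min(\varepsilon,\delta/2)$. For large $\tau$, (2.3) shows that $h\,\#_\tau\,q$ and $h'\,\#_\tau\,q$ lie in the same component of $X_n^{(n+2)m}$. The latter curve belongs to $\mathcal N_{\delta/2}\cap X_n^{nm+\varepsilon}$, and its trajectory under $\eta$ stays in $\mathcal N_\delta$. Hence
$$\Phi_n(h\,\#_\tau\,q)=\Psi(h'\,\#_\tau\,q)=\Phi_{n-1}(h)+\omega(q).$$
This completes the induction.

Condition (B$_1$) with $h\equiv\sigma^-$ gives $\Phi_1=\omega$ on $\mathcal F$. The conditions (A$_n$) then give $\Phi_N=\omega$ on $\mathcal F$. But $\ell_N>c$, so some path in $X_N^{\ell_N}$ joins $\mathcal F_0$ to $\mathcal F_1$. This contradicts the local constancy of $\Phi_N$. ∎

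### 2.6 The proof of Theorem 2

The hypothesis implies (D). Suppose that every connecting orbit is minimizing, so that (∗) holds at all levels. We must show that $\mathcal K$ is a single point.

The local stable and unstable manifolds of the wells are analytic. Let $S^u$ be the part of the local unstable manifold of $\sigma^-$ lying over a small sphere centred at $\sigma^-$. Let $\varphi_T$ be the flow of (1.1) in phase space. Since $\mathcal K$ is compact and all heteroclinics are minimizing, for large $T$ the set $\mathcal K$ is homeomorphic to
$$\{\xi\in S^u:\varphi_T(\xi)\in W^s_{\rm loc}(\sigma^+)\}.$$
This is a compact real analytic set. Such a set is a finite polyhedron [12] and has a nonzero fundamental class modulo $2$ in its top dimension $p$ [8].

If $p=0$ and $\mathcal K$ has more than one point, then (H5) holds and Theorem 1 gives a contradiction. Suppose therefore that $p\ge1$, and choose $0\ne\omega\in H^p(\mathcal K;\mathbb Z_2)$. Transfer $\omega$ to each $\mathcal K_n$ by time reversal.

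We repeat the induction of Section 2.5, for all $n$, with classes $\Phi_n\in H^p(X_n^{(n+2)m};\mathbb Z_2)$ and $\Phi_0=0$. In (B$_n$), $h$ and $q$ are now continuous maps on a compact polyhedron, and the identity is one between pulled-back classes.

*Step 1.* We need a splitting that depends continuously on $\gamma\in\mathcal N_\delta$. Locally, $(q,\tau)$ can be kept constant. Average these local choices with a partition of unity. Then compose the average of the $q$'s with a retraction onto $\mathcal K_n$ of one of its neighbourhoods, which exists because $\mathcal K_n$ is a compact polyhedron. By Lemma 2.3, the result is a continuous $\delta'$-splitting, where $\delta'\to0$ as $\delta\to0$. Put
$$\Psi=h^*\Phi_{n-1}+q^*\omega\in H^p(\mathcal N_\delta;\mathbb Z_2).$$

*Step 2.* Lemma 2.4 is now uniform in $q$. Indeed, place $\sigma_n$ at $0$, put $A=D^2V(0)^{1/2}$, and let $\lambda$ be the smallest eigenvalue of $A$. On the local stable manifold, $q'=-Aq+O(|q|^2)$. Variation of constants shows that $e^{\lambda t}(q,q')$ converges uniformly for $q\in\mathcal K_n$. The limit is continuous in $q$ and nonzero by hypothesis, so it is bounded away from zero.

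Thus a single choice of $t_0$ and $\delta$ works for all $q$. The paths in the proof of Lemma 2.4 depend continuously on $(h,q,\tau)$. Together with (B$_{n-1}$), they show that $\Psi$ and $\Phi_{n-2}$ have the same pull-back under every map of a compact polyhedron into $\mathcal N_\delta\cap X_n^{nm}$. Over a field this implies (2.9). The Mayer–Vietoris sequence provides a common extension $\Phi$ to $U$.

*Steps 3 and 4.* Put $\Phi_n=\eta_1^*\Phi$ and extend it by Lemma 2.1(1). The deformations used for (A$_n$) and (B$_n$) apply to compact families. In Step 4, the splitting selected above is close to $(h',q,\tau)$ by Lemma 2.3. It is therefore homotopic to it, and gives the same class.

For each odd $n$, the class $\Phi_n$ restricts to $\omega$ on $\mathcal K$. However, a linear contraction of the compact set $\mathcal K$ in $X_1$ has bounded energy, so it takes place in $X_n^{(n+2)m}$ for large odd $n$. Hence $\omega=0$, a contradiction. ∎

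### 2.7 The proofs of Theorems 3 and 4

Let $S$ be a surface with a finite set $\Sigma$ of marked points and a smooth Riemannian metric $g$ on $S\setminus\Sigma$. A *connection* is a geodesic of $S\setminus\Sigma$, of finite length, whose two ends converge to points of $\Sigma$.

**Lemma 2.5.** *Suppose that $S$ is homeomorphic to the plane, that $\Sigma$ has at least two points, and that:*

1. *each point of $\Sigma$ has a neighbourhood isometric to a double cover of a smooth Riemannian disc, branched at that point;*
2. *outside a compact set, $g=dr^2+f(r)^2d\theta^2$ on $(r_0,\infty)\times\mathbb R/2\pi\mathbb Z$, with $f'\ge0$.*

*Then there is $V\in C^\infty(\mathbb R^2)$ satisfying (H1)–(H3), with wells corresponding to $\Sigma$, whose Hessians at the wells are multiples of the identity. Its nonconstant connecting orbits, up to translations, correspond to the connections of $S$, and energy corresponds to length.*

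*Proof.* The function $r$ is convex along geodesics, so no connection enters $\{r>r_0\}$. We may therefore change $f$ for $r\ge r_0+1$, keeping it nondecreasing, so that $f(r)=2r$ for large $r$. The end then has a complex coordinate $\zeta$ in which $g=|\zeta|^2|d\zeta|^2$.

Near a marked point, write the metric of the base disc as $e^{\phi(w)}|dw|^2$ and put $w=z^2$. Then $g=4|z|^2e^{\phi(z^2)}|dz|^2$.

Thus $S\cup\{\infty\}$ is a Riemann sphere. In a global coordinate $u\in\mathbb C$ we have $g=2V(u)|du|^2$, where $V$ is smooth and has the stated Hessians. At infinity, $\zeta=\alpha u+O(1)$ is holomorphic, with $\alpha\ne0$, and $2V=|\zeta\zeta'|^2$. This gives (H2). The last assertion is the Maupertuis principle, since connecting orbits satisfy $|q'|^2=2V(q)$. ∎

#### 2.7.1 The proof of Theorem 3

We build a cap that sends an almost horizontal beam back at an oblique angle.

*The deflector.* Let $Q=[0,10]\times[-10,10]$, with coordinates $(x,y)$. Choose a smooth embedded band
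$$b:[0,1]\times[-\tfrac32,\tfrac32]\to\{3\le x<10,\ |y|<10\}$$
such that
$$b(s,\rho)=(3+s,\rho)\ \text{ near }s=0,\qquad b(s,\rho)=(4,4)-\tfrac{s-1}{\sqrt2}(1,1)+\tfrac\rho4(1,-1)\ \text{ near }s=1.$$
The band leaves to the right and turns counterclockwise through the angle $5\pi/4$. We choose it to meet the half-strip $H=\{|y-x|\le\frac34,\ x+y\le8\}$ only along its final edge.

Give the band the metric $ds^2+a(s)^2d\rho^2$, where $a>0$ equals $1$ near $s=0$ and $\sqrt2/4$ near $s=1$. This metric is Euclidean near both ends, and the $s$-lines are geodesics. Extend it to a smooth metric on $Q$ that is Euclidean on $\{x\le3\}$, on $H\cap Q$, and near $\partial Q$.

Call $W=\{0\}\times(-1,1)$ the *window*. A geodesic entering horizontally at $(0,\rho)$, with $|\rho|\le1$, follows the band and returns along the line $y=x-\rho/2$. By continuity and compactness, there is $\varepsilon_0>0$ with this property:

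**(R)** *A geodesic entering $Q$ through $W$ with slope at most $\varepsilon_0$ in absolute value stays in the interior of $Q$ until it leaves through $W$, with slope in $[\frac12,2]$.*

*The cap.* On $\partial Q\setminus W$, identify $(x,y)$ with $(x,-y)$. This produces a disc. The two points $(0,\pm1)$ become a single boundary point $\sigma^+$, with interior angle $2\pi$. Three interior cone points appear, at $(0,\pm10)$, $(10,\pm10)$ and $(10,0)$. We smooth them in small neighbourhoods missed by the geodesics in (R).

*Part 1.* Attach along $W$ the Euclidean triangle with vertices $\sigma^-=(-L,0)$ and $(0,\pm1)$, where $L>\max(4,2/\varepsilon_0)$. We obtain a disc $D$ bounded by two segments of equal length from $\sigma^-$ to $\sigma^+$. With $\vartheta=\arctan(1/L)$, its interior angles are $2\vartheta$ at $\sigma^-$ and $3\pi-2\vartheta$ at $\sigma^+$.

Attach a flat half-strip to each boundary segment. Between the half-strips, insert flat sectors of angle $3\pi-2\vartheta$ at $\sigma^-$ and $2\vartheta$ at $\sigma^+$. Both marked points are now flat cone points of angle $4\pi$. The exterior of $D$ is flat, and its holonomy is a rotation through $3\pi$. Polar coordinates about the centre of that rotation give the form required at infinity. So Lemma 2.5 applies.

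In the exterior, the distance to $D$ is $C^1$, affine on the half-strips and radial on the sectors. It is therefore convex along geodesics, and a geodesic that leaves $D$ never returns.

Consider a geodesic from $\sigma^-$ other than the two boundary segments. If it starts outside $D$, it escapes. If it starts inside, it crosses $W$ with slope less than $1/L$ in absolute value. By (R), it returns to the triangle with slope in $[\frac12,2]$. Since $L>4$, it then crosses a side transversally, away from the vertices, and escapes.

Hence the two boundary segments are the only connections starting at $\sigma^-$. A minimizing heteroclinic exists and the two lengths agree, so both are minimizing. Their traces differ, which gives (H5).

*Part 2.* Replace the triangle by the rectangle $[-L,0]\times[-1,1]$, and attach a mirror copy of the cap on the left. Both interior angles of the resulting disc $D$ equal $3\pi$. Attach a flat half-cylinder along $\partial D$ and apply Lemma 2.5. The mirror symmetry becomes an antiholomorphic involution of $\mathbb C$, hence a Euclidean reflection. After a similarity, it is $\mathfrak s$ and the wells are $(\pm1,0)$.

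A connection from $\sigma^-$ to $\sigma^+$ stays in $D$. It therefore contains a straight segment crossing the rectangle from left to right, with slope at most $2/L$ in absolute value. If either end of that segment lay in an open window, (R) would force the connection to leave $D$, forward or backward in time. So both ends are corners.

Thus there are exactly four such connections: the two horizontal sides, which are minimizing, and the two diagonals. The reflection exchanges the traces of the diagonals, so neither diagonal is symmetric. ∎

#### 2.7.2 The proof of Theorem 4

*A waveguide.* Choose a smooth function $\zeta$ on $[0,\frac12)$ that vanishes on $[0,\frac14]$, is strictly increasing afterwards, and has infinite integral. Define an odd diffeomorphism $Y:(-\frac12,\frac12)\to\mathbb R$ by
$$Y'(r)=\frac1{1-r^2}+|r|\,\zeta(|r|).$$
Put $n(Y(r))=\sqrt{1-r^2}$, and let $B$ be the plane with metric $n(y)^2(dx^2+dy^2)$. For $|r|\le\frac14$ we have $n=\operatorname{sech}y$. This is the metric of the unit sphere in Mercator coordinates, with the $x$-axis as equator.

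Parametrize geodesics $z=(x,y)$ by $z''=\nabla(n^2/2)$ and $|z'|=n$. One that leaves the axis with vertical speed $\rho\in(0,1]$ satisfies $x'^2=1-\rho^2$ and $y'^2=\rho^2-r^2$. If $\rho\ge\frac12$, it never returns. Otherwise, successive returns to the axis are separated by the horizontal distance
$$\Lambda(\rho)=2\sqrt{1-\rho^2}\int_0^{\pi/2}Y'(\rho\sin t)\,dt=\pi+2\rho\sqrt{1-\rho^2}\int_0^{\pi/2}\zeta(\rho\sin t)\sin t\,dt .$$
Thus $\Lambda=\pi$ on $(0,\frac14]$, and $\Lambda$ increases strictly to $\infty$ on $[\frac14,\frac12)$.

Fix $0<\ell<\pi/2$ and mark the points
$$\sigma^+=(0,0),\qquad\sigma=(\ell,0),\qquad\sigma^-=(\ell+\pi,0).$$
Apart from segments of the axis, the geodesics of $B$ between marked points are:

- the arcs from $\sigma$ to $\sigma^-$ with $\rho\le\frac14$, all of length $\pi$;
- two mirror-image arcs from $\sigma^+$ to $\sigma^-$, with $\Lambda(\rho_*)=\pi+\ell$.

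An axis segment longer than $\pi$ contains conjugate points, so it is not minimizing. Since $B$ is complete, each arc with $\pi<\Lambda(\rho)<2\pi$ is minimizing and has length less than $\Lambda(\rho)$. So, among the geodesics between marked points, only the axis segment from $\sigma^+$ to $\sigma^-$ fails to minimize.

We now make the metric Euclidean at infinity. Convexity of $Y$ on $[0,\frac12)$ gives
$$|y\,n'/n|\le \frac{r^2}{1-r^2}\le\frac13.$$
Replace $n$ by $n^{\chi(|z|)}$, where $\chi$ is smooth and nonincreasing, equals $1$ on $[0,10]$, and vanishes far out. As $\log n\le0$, both the old and the new factor satisfy $\langle\nabla\log n,z\rangle\ge-\frac13$. Hence $|z|^2$ is convex along the trajectories of both metrics, and the list above is unchanged.

*The surface.* Take the double cover of $B$ branched at $\sigma^+$. Choose one lift of the half-plane $\{x>0\}$, and mark $\sigma$ and $\sigma^-$ only there. Cut it along $[\sigma,\sigma^-]$, cut a unit sphere along half a great circle, and glue the banks crosswise.

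The two slits have isometric neighbourhoods. So the metric is smooth across the banks, and $\sigma,\sigma^-$ become double branch points. The surface is homeomorphic to the plane, and its end is a flat cone of angle $4\pi$. Lemma 2.5 gives a three-well potential, which satisfies (D) by Lemma 2.2.

A connection that starts or ends in the closed slit sphere is a meridian between $\sigma$ and $\sigma^-$, of length $\pi$. Any other connection that crosses a bank follows a full great circle, returns to the slit at the same point, and continues in its original direction. Deleting these circles and projecting gives a geodesic of $B$ between marked points. None of those crosses the open slit transversally, so in fact no circle occurs.

The axis segment from $\sigma^+$ to $\sigma^-$ passes through $\sigma$ and is not a connection. Consequently, the length of every connection is the distance in $B$ between its ends, and there is no nonconstant homoclinic.

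By Ekeland's principle and Proposition 2.1, the minimal energy between two wells is the energy of a chain. The triangle inequality in $B$ now shows that every connection is minimizing. There are exactly two between $\sigma^-$ and $\sigma^+$, and
$$\pi-\ell\le m<\pi+\ell=m^\star,\qquad m_{\sigma^-\sigma}=\pi .$$
This proves (H4) and (H5).

*The mountain pass value.* The level $c>m$ is the energy of a chain, which either visits $\sigma$ or has at least three members. Since $3m>\pi+\ell$, we get $c\ge m^\star$.

For the reverse inequality, consider the curves that follow the axis from $\sigma^+$ to $x=\ell+\pi-\Lambda(\rho)$, and then the upper arc of parameter $\rho$. As $\rho$ decreases from $\rho_*$ to $0$, they deform the upper minimizer into $[\sigma^+,\sigma]$ followed by the upper bank. Rotate that bank through the meridians to the lower bank, and finish symmetrically. All these curves have length at most $m^\star$. Their Euclidean lengths in the coordinate $u$ are uniformly bounded, because $|w|^{-1/2}$ is uniformly integrable along geodesic arcs near a branch point $w=0$.

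Inscribe polygons in these curves, using a fine common subdivision. Traverse each side $[p,p']$ at constant speed in time
$$\frac{|p'-p|+\kappa'}{\sqrt{2V(p)+\kappa}}.$$
Choose first $\kappa$, then the mesh, then $\kappa'$ small, and extend the curves by constants. After time reversal, this gives a continuous path in $X(\sigma^-,\sigma^+)$ of energy at most $m^\star+o(1)$. Its ends have energy $m+o(1)$ and traces close to those of the two minimizers. By compactness of minimizing sequences, they are $H^1$-close to translates of these minimizers.

Hence $c=m^\star$. Finally, $c+m<2\pi+2\ell$, and it suffices to take $\ell<\varepsilon\pi/2$. ∎

## 3 On the assumptions (D) and (W)

The strongest statement one could hope for is that (H1)–(H5) always yield a non-minimizing heteroclinic. Theorem 3(1) disproves it for two wells, so the homoclinic alternative is necessary in Theorem 1. Theorem 4 disproves it for three wells even if homoclinics are allowed. It also shows that existence can fail at the borderline $c=m^\star$ of (H6), and that the factor $2$ in (W) cannot be increased. These examples extend to every $k\ge2$ by adding a large multiple of $u_3^2+\dots+u_k^2$ to the potential.

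In [14, Theorem 3], a symmetric analogue of (H7) is shown to produce a symmetric non-minimizing heteroclinic. Whether that hypothesis always holds is among the questions raised in [14, Section 3]. The potential of Theorem 3(2) satisfies all the other hypotheses of that theorem but not its conclusion, so the answer is negative.

Three points remain open.

- We do not know whether (D) can be dropped for double-well potentials. It is used only in Lemma 2.4, where the factor $2$ makes the integral in (2.8) converge. A $C^3$ double-well counterexample would need both a resonant value of $c$ and a minimizer that approaches a well at least twice as fast as the slowest linear mode.
- With more than two wells, we do not know whether (H6) can replace (W) at resonant levels. At other levels it can, by [14].
- At resonant levels, our bound for the homoclinic to $\sigma^-$ is $c+m$ and not $c$. Thus Theorem 1 bypasses (H7) without proving that it holds.
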